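\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\vn}{\varnothing}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Reflection Positivity from High Temperature:\\ Majoranas and Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jaffe and Janssens that characterizes
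reflection positivity, for Majoranas and for spins, by positivity of the matrix
$J^0$ of couplings across the reflection plane. After a diagonal rescaling, the
Gram matrix of the reflection form converges to $1\oplus J^0$ as $\beta\to0$.
This one limit gives both necessity and sufficiency, because reflection
positivity passes from $e^{-\beta H/n}$ to its $n$th power.
\end{abstract}

\section{Introduction}

Let $\A$ be the algebra of Majoranas on a finite set
$\Lambda=\Lambda_-\sqcup\Lambda_+$. This is the complex Clifford algebra with
self-adjoint generators $c_i$, $i\in\Lambda$, and relations
$c_ic_j+c_jc_i=2\delta_{ij}I$. It is graded by the parity of monomials, and
$\abs{A}\in\{0,1\}$ denotes the degree of a homogeneous element. An involution
$\vartheta$ of $\Lambda$ that swaps $\Lambda_-$ and $\Lambda_+$ defines the
\emph{reflection} $\Theta$, the anti-linear automorphism with
$\Theta(c_i)=c_{\vartheta(i)}$. The subalgebras $\A_\pm$ generated by the two
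halves of $\Lambda$ supercommute, and $\Theta$ swaps them.

Fix $\zeta=\pm i$. For homogeneous $A,B\in\A_+$, the \emph{twisted product} is
\begin{equation}\label{eq:twist}
  \Theta(A)\circ B=\zeta^{\abs{A}\abs{B}}\,\Theta(A)B\,,
\end{equation}
and it is extended sesquilinearly to all $A,B\in\A_+$. A linear functional
$\omega$ on $\A$ is \emph{reflection positive} if
$\omega(\Theta(A)\circ A)\geq0$ for every $A\in\A_+$.

A Hamiltonian is any element $H\in\A$, hermitian or not. With $\Tr$ the tracial
state, it has a \emph{Boltzmann functional}, a \emph{partition sum}, and, if
the latter is nonzero, a \emph{Gibbs functional}:
\[
  \omega_H(X)=\Tr(Xe^{-H})\,,\qquad Z_H=\omega_H(I)\,,\qquad
  \rho_H=Z_H^{-1}\omega_H\,.
\]
For each subset $\I\subseteq\Lambda_+$, let $C_\I$ be the product of the $c_i$
with $i\in\I$ in some chosen order, with $C_\vn=I$. The \emph{coupling
constants} of $H$ are defined by
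\begin{equation}\label{eq:H}
  H=-\sum_{\I,\I'}J_{\I\I'}\,\Theta(C_\I)\circ C_{\I'}\,.
\end{equation}
Deleting the row and the column $\vn$ from $J$ leaves the matrix $J^0$ of
\emph{couplings across the reflection plane}. For matrices, $\geq0$ means
positive semidefinite and $>0$ means positive definite.

We prove the following result of Jaffe and Janssens \cite[Theorem 1.1]{JJ16}.

\begin{thm}\label{thm:main}
Suppose that $H$ is even (globally gauge invariant) and that $\Theta(H)=H$.
The following are equivalent:
\begin{itemize}
\item[(a)] $J^0\geq0$.
\item[(b)] $\omega_{\beta H}$ is reflection positive for every $\beta>0$.
\item[(c)] $\rho_{\beta H}$ is reflection positive for every $\beta>0$ at
which it is defined.
\end{itemize}
\end{thm}

The idea is that high temperature decides everything. Reflection positive
density matrices are closed under products (\S\ref{sec:functionals}), so only
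small $\beta$ matters. For small $\beta$, the Gram matrix of the reflection
form is, up to a rescaling, close to $1\oplus J^0$ (\S\ref{sec:conditions}).
The same proof covers spins (\S\ref{sec:spins}). Together these sections
recover the statements that \cite{JJ16} lists as its main theorems, namely
Theorems 3.4, 4.2, 4.4 and 5.2 there. The examples in \S\ref{sec:examples}
explain two of the hypotheses. No result from the literature is assumed beyond
linear algebra and the monomial basis of a Clifford algebra.

Reflection positivity originates with Osterwalder and Schrader \cite{OS73}.
Criteria for lattice systems were developed in \cite{DLS78,FILS78,OS78}, and
Jaffe and Pedrocchi \cite{JP15} treated Majoranas with diagonal couplings. The
proof of Theorem \ref{thm:main} in \cite{JJ16} follows the phases through
every term of the exponential series. Jaffe and Janssens later organized the
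argument around the cone of elements $\Theta(A)\circ A$, which is closed under
multiplication \cite{JJ17}. Jaffe and Liu obtained the corresponding closure
property from a Schur product theorem \cite{JL17,JL20}. These are the closest
earlier works. The algebraic facts in \S\ref{sec:twisted}--\S\ref{sec:functionals}
are essentially contained in them and in \cite{JJ16}; we prove them again, in
the form that we need.

The simplification lies in what comes after these facts. The proofs just
mentioned split $H=H_-+H_0+H_+$ into its one-sided parts and the part across
the plane. They expand an exponential to all orders, and they need a further
device to accommodate $H_\pm$. This is a completed square with a divergent
constant in \cite{JJ16,JL20}, and the Lie--Trotter formula in \cite{JP15} and
in the recent treatment of the ungraded case in \cite{ZL25}. Necessity is then
a separate argument. Here $H$ is never split, the exponential is expanded only
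to first order, and one computation serves for both directions.

Moving into the interior of a cone and then taking high powers is a known
strategy for results of Schoenberg type \cite{Sch38}. Bhat, Chakraborty and
Franz \cite[\S3]{BCF23} use it to extend a lemma of Sch\"urmann \cite{Sch85},
and deduce the characterization of generators of completely positive
semigroups \cite{GKS76,Lin76}, of which Theorem \ref{thm:main} is an analogue.
They use compactness in the dual cone, the bipolar theorem, and Euler's product
formula. In our setting the rescaling in Lemma \ref{lem:limit} replaces all
three. It does rely on finite dimension, so we do not recover the
infinite-dimensional results of \cite{JJ17}.

\subsection{The Twisted Product}\label{sec:twisted}

The next proposition contains all the sign computations in the proof.

\begin{prop}\label{prop:signs}
Let $A,B,C,D\in\A_+$ be homogeneous. Then
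\begin{equation}\label{eq:flip}
  \Theta\big(\Theta(A)\circ B\big)=\Theta(B)\circ A\,.
\end{equation}
If $\abs{A}=\abs{B}$ and $\abs{C}=\abs{D}$, then
\begin{equation}\label{eq:product}
  \big(\Theta(A)\circ B\big)\big(\Theta(C)\circ D\big)=\Theta(AC)\circ(BD)\,.
\end{equation}
\end{prop}

\begin{proof}
The left side of \eqref{eq:flip} is
$\bar\zeta^{\,\abs{A}\abs{B}}A\,\Theta(B)
=(-\bar\zeta)^{\abs{A}\abs{B}}\,\Theta(B)A$, and $-\bar\zeta=\zeta$.
Moving $\Theta(C)$ past $B$ turns the left side of \eqref{eq:product} into
$\zeta^{\abs{A}+\abs{C}}(-1)^{\abs{A}\abs{C}}\,\Theta(AC)BD$. This phase is $1$
if $AC$ and $BD$ are even, and $\zeta$ if they are odd, as \eqref{eq:twist}
requires.
\end{proof}

\subsection{Coefficient Matrices and the Trace}\label{sec:trace}

Up to phases, the elements $\Theta(C_\I)\circ C_{\I'}$ are the monomial basis
of $\A$. Write $[X]$ for the matrix of coefficients of $X\in\A$ in this basis,
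so that $J=[-H]$. By \eqref{eq:flip},
\begin{equation}\label{eq:adjoint}
  [\Theta(X)]=[X]^*\,.
\end{equation}
The tracial state is the coefficient of the identity,
$\Tr(X)=[X]_{\vn\vn}$. It vanishes on odd elements, and
\begin{equation}\label{eq:trace}
  \Tr\big(\Theta(A)\circ B\big)=\overline{\Tr(A)}\,\Tr(B)\,,\qquad
  \Tr(C_\K^*C_\I)=\delta_{\K\I}\,.
\end{equation}
The first identity follows by expanding $A,B\in\A_+$ in the basis $\{C_\I\}$.
The second holds because $C_\K^*C_\I$ is $I$ if $\K=\I$, and is otherwise a
multiple of a basis monomial other than $I$.

\section{Reflection Positive Functionals}\label{sec:functionals}

An even element $R\in\A$, viewed as a density matrix, defines the
\emph{reflection form}
\[
  \lra{A,B}_R=\Tr\big((\Theta(A)\circ B)\,R\big)\,,\qquad A,B\in\A_+\,.
\]
Call $R$ reflection positive if this form is positive semidefinite. Thus
$\omega_H$ is reflection positive exactly when $e^{-H}$ is.

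\begin{lem}\label{lem:key}
For even $R,S\in\A$ and all $A,B\in\A_+$,
\begin{equation}\label{eq:key}
  \lra{A,B}_{RS}=\sum_{\I,\I'}[R]_{\I\I'}\,\lra{AC_\I,BC_{\I'}}_S\,.
\end{equation}
\end{lem}

\begin{proof}
We may take $A$ and $B$ homogeneous. As $R$ is even, only terms with
$\abs{C_\I}=\abs{C_{\I'}}$ occur. If $\abs{A}=\abs{B}$, expand $R$ and apply
\eqref{eq:product}. Otherwise both sides are traces of odd elements, and vanish.
\end{proof}

\begin{prop}[\bf Positivity and Products]\label{prop:cone}
Let $R,S\in\A$ be even.
\begin{itemize}
\item[(a)] $R$ is reflection positive if and only if $[R]\geq0$.
\item[(b)] If $R$ and $S$ are reflection positive, then so is $RS$.
\end{itemize}
\end{prop}

\begin{proof}
(a) With $S=I$, equations \eqref{eq:key} and \eqref{eq:trace} give
$\lra{C_\K^*,C_{\K'}^*}_R=[R]_{\K\K'}$. So $[R]$ is the Gram matrix of the
reflection form in the basis $\{C_\K^*\}$ of $\A_+$.

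(b) For $A\in\A_+$, the Gram matrix $g_{\I\I'}=\lra{AC_\I,AC_{\I'}}_S$ is
positive semidefinite. By \eqref{eq:key},
$\lra{A,A}_{RS}=\tr([R]\,g^{T})$. This is the matrix trace of a product of two
positive semidefinite matrices, so it is nonnegative.
\end{proof}

\section{Necessary and Sufficient Conditions}\label{sec:conditions}

Throughout this section $H$ is even and $\Theta(H)=H$. For real $\beta$, the
same two properties hold for $e^{-\beta H}$. In particular, $[e^{-\beta H}]$
is hermitian by \eqref{eq:adjoint}.

\subsection{The High Temperature Limit}

Write matrices in block form, with the index $\vn$ first. For $\beta>0$, define
the hermitian matrix
\[
  M_\beta=D_\beta\,[e^{-\beta H}]\,D_\beta\,,\qquad\text{where}\quad
  D_\beta=\begin{pmatrix}1&0\\0&\beta^{-1/2}\one\end{pmatrix}.
\]

\begin{lem}\label{lem:limit}
The functional $\omega_{\beta H}$ is reflection positive if and only if
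$M_\beta\geq0$, and
\[
  \lim_{\beta\downarrow0}M_\beta=\begin{pmatrix}1&0\\0&J^0\end{pmatrix}.
\]
\end{lem}

\begin{proof}
The first claim is Proposition \ref{prop:cone}(a), since $D_\beta$ is real,
diagonal and invertible. From $e^{-\beta H}=I-\beta H+O(\beta^2)$ we get
\[
  [e^{-\beta H}]=
  \begin{pmatrix}1+O(\beta)&O(\beta)\\O(\beta)&\beta J^0+O(\beta^2)\end{pmatrix},
  \qquad\text{so}\qquad
  M_\beta=
  \begin{pmatrix}1+O(\beta)&O(\beta^{1/2})\\O(\beta^{1/2})&J^0+O(\beta)\end{pmatrix}.
  \qedhere
\]
\end{proof}

\subsection{Boltzmann Functionals}

\begin{thm}[\bf Reflection Positivity of $\omega_{\beta H}$]\label{thm:boltzmann}
\leavevmode
\begin{itemize}
\item[(a)] If $J^0\geq0$, then $\omega_{\beta H}$ is reflection positive for
all $\beta>0$.
\item[(b)] If $\omega_{\beta H}$ is reflection positive along a sequence
$\beta\downarrow0$, then $J^0\geq0$.
\end{itemize}
\end{thm}

\begin{proof}
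(a) Fix $\beta>0$, and suppose first that $J^0>0$. The limit in Lemma
\ref{lem:limit} is then positive definite, so the hermitian matrix
$M_{\beta/n}$ is positive definite for large $n$. Hence $e^{-\beta H/n}$ is
reflection positive. By Proposition \ref{prop:cone}(b), so is its $n$th power
$e^{-\beta H}$.

If only $J^0\geq0$, replace $J$ by $J+\varepsilon\one$ in \eqref{eq:H}, with
$\varepsilon>0$. The new Hamiltonian $H_\varepsilon$ is even, is fixed by
$\Theta$, and has $J^0+\varepsilon\one>0$ across the plane. So
$\omega_{\beta H_\varepsilon}(\Theta(A)\circ A)\geq0$ for all $A\in\A_+$. Let
$\varepsilon\downarrow0$.

(b) By Lemma \ref{lem:limit}, $1\oplus J^0$ is a limit of positive
semidefinite matrices.
\end{proof}

\subsection{Gibbs Functionals}

\begin{thm}[\bf Reflection Positivity of $\rho_{\beta H}$]\label{thm:gibbs}
\leavevmode
\begin{itemize}
\item[(a)] If $J^0\geq0$, $\beta>0$ and $Z_{\beta H}\neq0$, then
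$Z_{\beta H}>0$ and $\rho_{\beta H}$ is reflection positive.
\item[(b)] The functional $\rho_{\beta H}$ is defined for all small $\beta$.
If it is reflection positive along a sequence $\beta\downarrow0$, then
$J^0\geq0$.
\end{itemize}
\end{thm}

\begin{proof}
The number $Z_{\beta H}$ is the first diagonal entry of $M_\beta$. It is
therefore real, nonnegative whenever $M_\beta\geq0$, and close to $1$ for small
$\beta$. So in (a), and for small $\beta$ in (b), $\rho_{\beta H}$ is a
positive multiple of $\omega_{\beta H}$. Apply Theorem \ref{thm:boltzmann}.
\end{proof}

Theorems \ref{thm:boltzmann} and \ref{thm:gibbs} prove Theorem \ref{thm:main}.

\section{Reflection Positivity for Spin Systems}\label{sec:spins}

Spins do not have to be represented by Majoranas, since the proof applies to
them directly. Let $\A=\bigotimes_{j\in\Lambda}M_2(\mathbb{C})$, with Pauli
matrices $\sigma_j^a$ and with the anti-linear automorphism
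$\Theta(\sigma_j^a)=-\sigma_{\vartheta(j)}^a$. Declare every element even, so
that $\circ$ is the ordinary product.

An index $\I$ is now a set of pairs $(j,a)$, with $a\in\{1,2,3\}$ and with
distinct sites $j\in\Lambda_+$. Let $k_\I$ be its cardinality, and put
$\Sigma_\I=\prod_{(j,a)\in\I}\sigma_j^a$ and
$\Sigma_{\vartheta\I}=\prod_{(j,a)\in\I}\sigma_{\vartheta(j)}^a$. Every
Hamiltonian has a unique expansion
\[
  H=-\sum_{\I,\I'}K_{\I\I'}\,\Sigma_{\vartheta\I}\,\Sigma_{\I'}\,.
\]

\begin{thm}[\bf Spin Hamiltonians]\label{thm:spins}
If $\Theta(H)=H$, then Theorems \ref{thm:main}, \ref{thm:boltzmann} and
\ref{thm:gibbs} hold for $H$, with
$J^0=\big(i^{\,k_\I+k_{\I'}}K_{\I\I'}\big)_{\I,\I'\neq\vn}$.
\end{thm}

\begin{proof}
Take $C_\I=(-i)^{k_\I}\Sigma_\I$. Then
$\Theta(C_\I)=(-i)^{k_\I}\Sigma_{\vartheta\I}$, so \eqref{eq:H} holds with
$J_{\I\I'}=i^{\,k_\I+k_{\I'}}K_{\I\I'}$. The algebras $\A_\pm$ commute, the
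$\Theta(C_\I)C_{\I'}$ are a basis of $\A$, and the normalized trace is the
coefficient of $I$. Each $C_\I$ is unitary, and for $\K\neq\I$ the product
$C_\K^*C_\I$ is a multiple of a basis element other than $I$. Hence
\eqref{eq:flip}--\eqref{eq:trace} hold, and
\S\ref{sec:functionals}--\S\ref{sec:conditions} apply without change.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples use Majoranas with $\Lambda_+=\{1,2\}$. Neither is needed for the
proof.

\subsection{A Vanishing Partition Sum}

The non-hermitian Hamiltonian $H=c_1c_2+\Theta(c_1c_2)$ has $J^0=0$. Here
$e^{-\beta H}=\Theta(U)\circ U$ with $U=(\cos\beta)I-(\sin\beta)\,c_1c_2$, so
$Z_{\beta H}=\cos^2\beta$ by \eqref{eq:trace}. The condition
$Z_{\beta H}\neq0$ in Theorem \ref{thm:gibbs}(a), which is also imposed in
\cite[Theorem 4.4]{JJ16}, therefore cannot be omitted.

\subsection{Positivity at Low Temperature Without $J^0\geq0$}

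By \eqref{eq:product}, the elements $P_j=\Theta(c_j)\circ c_j$ commute and
square to $I$, and $P_1P_2=\Theta(c_1c_2)\circ(c_1c_2)$. The Hamiltonian
$H=-P_1-P_2+\tfrac12P_1P_2$ has $J^0=\diag(1,1,-\tfrac12)$, which is not
positive semidefinite. With $t=\tanh\beta$ and $u=\tanh(\beta/2)$, the element
$e^{-\beta H}$ is a positive multiple of
\[
  (I+tP_1)(I+tP_2)(I-uP_1P_2)
  =(1-t^2u)I+t(1-u)(P_1+P_2)+(t^2-u)P_1P_2\,.
\]
By Proposition \ref{prop:cone}(a), it is reflection positive exactly when
$t^2\geq u$. Since $1-t^2\sim4e^{-2\beta}$ and $1-u\sim2e^{-\beta}$, this holds
for all large $\beta$. So the sequence in Theorem \ref{thm:boltzmann}(b) cannot
be replaced by one that tends to infinity.

\end{document}
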